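# Superregenerative Spin Amplification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Noble-gas spin amplifiers obtain gain by narrowing a resonance, so their bandwidth falls inversely with gain. The cooperative amplifier narrows the line with an electronic loop, which also returns photon-shot noise to the spins. Here we show theoretically that both limitations are removed by switching the collisional back-action of the alkali vapor between damping and antidamping. For a back-action rate $G$, we determine the largest bandwidth at gain $\eta$ exactly, over all switching schedules. It falls as $G/(2\ln\eta)$ rather than as $1/\eta$, and a square wave attains it. A three-stage cycle suppresses photon-shot noise exponentially and is stable for every $G$. When alkali spin noise is negligible, its noise-equivalent bandwidth is asymptotically optimal among all switching and feedback protocols. For parameters based on a reported K–$^3$He cell, the bandwidth at a gain of 2500 is 58 times the limit of a stationary amplifier with the same magnetization. No experiment or simulation is reported.

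---

Polarized noble-gas nuclei can amplify a weak oscillating field before an embedded alkali magnetometer reads it, a technique used in searches for axion-like dark matter [1]. The resonant gain is $\eta=KT_2$, where $K$ is fixed by the nuclear magnetization and $T_2$ is the coherence time. Xu et al. [2] introduced cooperative amplification, in which electronic feedback replaces $T_2$ by a longer time $T_{\rm eff}$. They reached $\eta\approx2500$ at $T_{\rm eff}\approx163$ s and reported a sensitivity of 4.0 fT/Hz$^{1/2}$. Related amplifiers lengthen the coherence time by removing the pump light [3] or detuning the alkali spins [4]. All of these have a Lorentzian noble-gas response, so the band in which the gain exceeds $\eta$ has a width, in hertz, of at most

$$
B_{\rm stat}=\frac{K}{\pi\eta}. \tag{1}
$$

For Ref. [2], where $K\approx15\ {\rm s^{-1}}$, this is 2 mHz. The gain there is further limited by fluctuations of the loop, which can push the spins over the maser threshold.

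Unstable dynamics provide another source of gain. Armstrong's superregenerative receiver lets an oscillation grow and then quenches it periodically [5,6]. Transient amplification has been studied with dipolar instabilities in liquid xenon [7], superradiance [8], critical atomic spin dynamics [9] and interacting spins in diamond [10]. Reversible periodic squeezing has been proposed for force sensing [11]. Exponential gain is therefore a known idea. To our knowledge, these works do not determine the largest rate at which a sensor with bounded growth and damping can deliver such gain, or the sensitivity bandwidth that results.

In this Article, we solve this problem for an alkali–noble-gas cell. We obtain an exact gain–bandwidth law that replaces Eq. (1) and construct a cycle that removes photon-shot noise over a broad band. We then prove that its bandwidth is asymptotically the best possible. The cycle requires only a reversal of the pump helicity and a step of the bias field.

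We consider a single spatial mode of the noble gas at small tip angle, as in Ref. [2]. Let $b(t)$ be the complex envelope of the measured field, and $m(t)$ that of the effective field which the nuclei exert on the alkali atoms. The alkali spins tilt in response to $m$ and act back on the nuclei through Fermi-contact collisions [4,12,13]. Eliminating the fast alkali motion gives (Supplementary Section I)

$$
\dot m=-\Gamma m+K(b+n_b+u)-\xi(t)\,(m+n_a),\qquad y=m+n_a+n_p . \tag{2}
$$

Here $\Gamma>0$ is the bare decoherence rate, $y$ is the optical record, and $u$ is any electronic feedback field computed from the past record. The noises $n_b,n_a,n_p$ are independent, white and circular Gaussian, with densities $D,R_a,R_p$. They represent the input noise floor (magnetic noise and nuclear spin noise), alkali spin noise and photon-shot noise.

The back-action rate satisfies $|\xi|\le G$. It equals $+G$ for resonant pumping with the usual helicity and $-G$ for the opposite helicity, and it vanishes when the alkali spins are far detuned. We assume $G>\Gamma$, and write $G_+=G-\Gamma$ for the largest growth rate and $G_-=G+\Gamma$ for the largest decay rate.

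The two kinds of feedback in Eq. (2) affect the noise differently. Let $S(\omega)$ be the input-referred noise, so that the best estimate of a tone at detuning $\omega$ has variance $S(\omega)/t$ after a long time $t$. For constant $\xi$ and any $u$,

$$
S(\omega)=D+\frac{R_a(\Gamma^2+\omega^2)+R_p[(\Gamma+\xi)^2+\omega^2]}{K^2}. \tag{3}
$$

The electronic loop does not appear, because its known effect can be subtracted from the record. This is an instance of the theorem of Harris et al. [14]. Such a loop can suppress noise added after the feedback signal is tapped, but not the shot noise that circulates in it. Back-action does reduce shot noise, since it involves no photodetection. If it is constant, however, it leaves the term $R_p\omega^2$ unchanged.

We now allow $\xi$ to vary in time, and set $u=0$ so that gain is counted before photodetection. Let $N(\eta,t)$ be the largest dimension of a space of input waveforms on $[0,t]$ that all satisfy $\|m\|\ge\eta\|b\|$, with $m(0)=0$ and $\|\cdot\|$ the $L^2$ norm. The long-time ratio $N/t$ is the bandwidth at gain $\eta$. For a stationary amplifier it is the usual width in hertz. With $\nu=K/\eta$, define

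$$
T_\eta=\tau_++\tau_-,\qquad 
\tau_\pm=\int_0^\infty\frac{dw}{w^2+2G_\pm w+\nu^2}=\frac{\operatorname{arcosh}(G_\pm/\nu)}{\sqrt{G_\pm^2-\nu^2}}, \tag{4}
$$

where the last form is continued analytically for $\nu\ge G_\pm$. Our first result is that, for every $\eta$ and $t$,

$$
\left\lfloor t/T_\eta\right\rfloor\le\max_{\xi(\cdot)}N(\eta,t)\le\left\lfloor t/T_\eta\right\rfloor+1 \tag{5}
$$

(Supplementary Section II). The lower bound is achieved by alternating antidamping for a time $\tau_+$ with damping for a time $\tau_-$. The upper bound also holds for phase-sensitive couplings, such as parametric driving, that obey the same limits on growth and decay.

The optimal bandwidth is therefore exactly $1/T_\eta$. For $G\gg\Gamma$ and $G\gg\nu$,

$$
B_{\max}\simeq\frac{G}{2\ln(2G\eta/K)},\qquad\text{equivalently}\qquad \eta_{\max}\simeq\frac{K}{2G}\,e^{G/2B}. \tag{6}
$$

The ratio $B_{\max}/B_{\rm stat}$ grows without bound as $\eta/\ln\eta$.

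As an application, we consider the measurement of a continuous tone. The waveforms that attain Eq. (5) are pulses, so we add a stage in which a tone can accumulate. Each cycle has period $T=\tau_r+\tau_s+\tau_a$ and three stages:

1. **Reset:** $\xi=+G$ for a time $\tau_r$.
2. **Sense:** $\xi=0$ for a time $\tau_s$, with the bias field tuning the nuclei to the frequency of interest.
3. **Amplify:** $\xi=-G$ for a time $\tau_a$.

A free excitation is multiplied in each cycle by $\exp[G(\tau_a-\tau_r)-\Gamma T]$. The amplifier is thus stable for every $G$ whenever $\tau_r\ge\tau_a$, and a longer reset gives a margin against unequal strengths of the two helicities. The growth factor $e^{G_+\tau_a}$ has logarithmic sensitivity $G\tau_a$ to $G$, which is of order $\ln\eta$. In the cooperative amplifier, the corresponding sensitivity to the loop strength is $T_{\rm eff}/T_2-1$, which grows linearly with $\eta$.

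To state the noise of the cycle, define

$$
h=\frac1{2G_+}+\frac1{2G_-},\qquad 
\rho=\frac{2G_+}{e^{2G_+\tau_a}-1}+\frac{2G_-}{e^{2G_-\tau_r}-1},\qquad
\theta=\frac{(R_p+2R_a)\rho+2R_aG^2h}{DK^2}. \tag{7}
$$

An explicit linear filter gives (Supplementary Section III)

$$
\frac{S(\omega)}{D}\le\frac{T\,(\tau_s+h+\theta)}{[W(\omega)-2h]^2},\qquad 
W(\omega)=\left|\frac{1-e^{-(\Gamma+i\omega)\tau_s}}{\Gamma+i\omega}\right|, \tag{8}
$$

whenever $W>2h$. Photon-shot noise enters only through $\rho$, which is exponentially small in the amplification and reset times. A poor readout therefore costs a dead time that is only logarithmic in $R_p$. If $\tau_a,\tau_r,h,\theta\ll\tau_s\ll1/\Gamma$, the noise approaches the floor $D$ at resonance and remains of that order across a band of width $1/T$.

We next show that this bandwidth cannot be substantially improved. Define the noise-equivalent bandwidth and the gain needed to reach the floor by

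$$
B_{\rm eq}=\int\frac{d\omega}{2\pi}\frac{D}{S(\omega)},\qquad \eta_*=\sqrt{R_p/D}.
$$

By Eq. (3), every protocol with constant back-action has $B_{\rm eq}\le K/(2\eta_*)$, whatever electronic feedback it uses. For arbitrary switching and arbitrary causal feedback, including schedules chosen adaptively from the record, we prove (Supplementary Section IV)

$$
B_{\rm eq}\le\int_0^\infty\frac{2x\,dx}{(1+x^2)^2\,T_{x\eta_*}}\le\frac{1+\pi/4}{T_{\eta_*}}. \tag{9}
$$

The three-stage cycle achieves

$$
B_{\rm eq}\ge\frac1T\,\frac{\bar\tau}{\bar\tau+\theta},\qquad \bar\tau=\frac{1-e^{-2\Gamma\tau_s}}{2\Gamma}. \tag{10}
$$

As $R_p\to\infty$ with $K,G,\Gamma,D,R_a$ and $\tau_s$ fixed, these bounds give

$$
\frac{1-o(1)}{1+\alpha}\le T_{\eta_*}\sup B_{\rm eq}\le1+o(1),\qquad \alpha=\frac{2R_aG^2h}{DK^2\bar\tau}. \tag{11}
$$

When alkali noise is negligible ($\alpha\to0$), the cycle is asymptotically optimal, including the constant.

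For a numerical illustration, we use the K–$^3$He cell of Shaham et al. [13]. Its helium field of 1.09 μT corresponds to $K\approx110\ {\rm s^{-1}}$, and its coherence time at low polarization is two hours. With the pump on, its coupling rate and alkali linewidth are $J/2\pi\approx68$ Hz and $\gamma_a/2\pi\approx215$ Hz, which imply $G=J^2/\gamma_a\approx135\ {\rm s^{-1}}$. We take only $G=10\ {\rm s^{-1}}$, as for a lower alkali density, so that the approximations behind Eq. (2) hold well. Neglecting $\Gamma$, Eqs. (1) and (4) give the following bandwidths for the same $K$.

| Gain $\eta$ | Stationary limit | Optimal switching | Ratio |
|---|---|---|---|
| $2.5\times10^3$ | 14 mHz | 0.82 Hz | 58 |
| $10^4$ | 3.5 mHz | 0.67 Hz | 190 |
| $10^6$ | 35 μHz | 0.41 Hz | $1.2\times10^4$ |

To illustrate the sensitivity, we assume the noise ratios quoted in Ref. [2], namely $\eta_*\approx2300$ and $R_a/D\approx7.4$. We choose $(\tau_r,\tau_s,\tau_a)=(0.8,1.5,0.7)$ s, which gives $\theta\approx0.02$ s and $\alpha<0.01$. Equation (8) then keeps the noise amplitude below $1.92\sqrt D$ throughout a band of 0.33 Hz. Any stationary amplifier with the same $K$ meets that level over at most 25 mHz, and its noise at the edges of the 0.33-Hz band exceeds $21\sqrt D$. Equation (10) gives $B_{\rm eq}\ge0.32$ Hz, against at most 24 mHz without switching.

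**Discussions.** The improvement over cooperative amplification has two separate origins. Collisional feedback keeps photon-shot noise outside the loop, and switching removes the inverse relation between gain and bandwidth. Equation (3) shows that the first alone is not enough. The wider band would reduce the number of bias-field settings needed in a search for dark matter of unknown mass. The method does not lower the floor $D$. On exact resonance it pays a duty-cycle penalty, at most a factor of 1.7 in amplitude in the example. As in any sampled receiver, tones separated by $1/T$ alias onto one another.

A large benefit requires $G\gg\Gamma$ and $G\gg K/\eta$, which favors $^3$He. In a Rb–$^{129}$Xe cell like that of Ref. [2], the reported coherence times of 28 s at alkali resonance and 130 s away from it [4] indicate $G\approx0.03\ {\rm s^{-1}}$. Little would be gained there. Reversed pumping also reduces the nuclear polarization. The figures above assume a prepolarized gas, whose lifetime of hours [13] far exceeds the cycle. In indefinite operation the polarization, and with it $K$ and $G$, is multiplied by $(\tau_s+\tau_r-\tau_a)/T$, which is 0.53 in the example.

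Our bounds apply to the linear single-mode model with calibrated $\xi(t)$. For a floor of 3.2 fT/Hz$^{1/2}$, the amplified noise in the example is about 0.5 nT, a tip angle below $10^{-3}$ rad, so linearity is well satisfied. An experiment would also have to control pump inhomogeneity and the transients caused by switching.

In conclusion, switched alkali back-action turns the inverse gain–bandwidth relation of noble-gas amplifiers into a logarithmic one and suppresses photon-shot noise without operation near a threshold. The resulting law is exact. It applies to any linear single-mode sensor whose growth and damping rates can be switched between fixed limits.

## References

1. M. Jiang, H. Su, A. Garcon, X. Peng and D. Budker, *Nat. Phys.* **17**, 1402 (2021).
2. M. Xu, M. Jiang, Y. Wang, H. Su, Y. Huang and X. Peng, Cooperative spin amplification, arXiv:2309.11374; *Phys. Rev. Lett.* **133**, 133202 (2024).
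3. M. Jiang et al., *Proc. Natl. Acad. Sci. USA* **121**, e2315696121 (2024).
4. M. Jiang et al., arXiv:2309.00177; see also *Proc. Natl. Acad. Sci. USA* **122**, e2419683122 (2025).
5. E. H. Armstrong, *Proc. IRE* **10**, 244 (1922).
6. J. L. Bohorquez, A. P. Chandrakasan and J. L. Dawson, *IEEE Trans. Microw. Theory Tech.* **57**, 2882 (2009).
7. M. P. Ledbetter, I. M. Savukov and M. V. Romalis, *Phys. Rev. Lett.* **94**, 060801 (2005).
8. M. Koppenhöfer, P. Groszkowski, H.-K. Lau and A. A. Clerk, *PRX Quantum* **3**, 030330 (2022).
9. D. Huang, M. Shi, G. Bao, K. Zhang and W. Zhang, arXiv:2608.18941.
10. H. Gao et al., arXiv:2609.03039.
11. F. Cosco, J. S. Pedernales and M. B. Plenio, arXiv:2012.07815.
12. T. W. Kornack and M. V. Romalis, *Phys. Rev. Lett.* **89**, 253002 (2002).
13. R. Shaham, O. Katz and O. Firstenberg, *Nat. Phys.* **18**, 506 (2022); arXiv:2102.02797.
14. G. I. Harris, D. L. McAuslan, T. M. Stace, A. C. Doherty and W. P. Bowen, *Phys. Rev. Lett.* **111**, 103603 (2013).
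15. C. de la Vallée Poussin, *J. Math. Pures Appl.* **8**, 125 (1929).
16. F. Hamel, N. Nadirashvili and E. Russ, *C. R. Math.* **340**, 347 (2005).
17. M. Shinbrot, NACA Technical Note 3288 (1954).

**Data and code availability.** No data were generated and no code was used. All numbers are evaluations of the stated formulas with cited or explicitly assumed parameters.

---

## Supplementary Information

### I. Model and stationary noise

Let $a$ and $\beta$ be the scaled transverse polarizations of the alkali and noble gas. In the frame of the noble gas, the linearized coupled Bloch equations [4,12,13] read

$$
\dot a=-(\gamma_a+i\Delta_a)a-i\sigma J\beta+f,\qquad 
\dot\beta=-\Gamma\beta-iJa+\text{drive}.
$$

Here $\Delta_a$ is the alkali detuning, $f$ is the alkali noise force, and $\sigma=\pm1$ is the sign of the alkali polarization relative to the usual pumping direction. Only the torque on the alkali spins contains $\sigma$, because only that torque is proportional to their longitudinal polarization.

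When $\gamma_a$ greatly exceeds $J$ and the envelope frequencies,

$$
a=\frac{-i\sigma J}{\gamma_a+i\Delta_a}\left(\beta+\frac{if}{\sigma J}\right).
$$

The same bracket, proportional to $m+n_a$, is seen by the probe and acts back on the nuclei. Substitution gives Eq. (2), with

$$
\xi=\operatorname{Re}\frac{\sigma J^2}{\gamma_a+i\Delta_a}=\frac{\sigma G}{1+\Delta_a^2/\gamma_a^2},\qquad G=\frac{J^2}{\gamma_a}.
$$

The drive coefficient is $K=\lambda M_0P_0\gamma/2$ in the notation of Ref. [2], that is, half the product of the nuclear gyromagnetic ratio and the longitudinal effective field.

Known shifts of the nuclear Larmor frequency, including those from bias steps and from the imaginary part of the back-action, are absorbed into the rotating frame. This multiplies $b$ by a known phase $e^{i\psi(t)}$, which we allow throughout. As in Ref. [2], we omit the direct, unamplified response of the alkali spins to the input field. Upper bounds use the smallest available $R_p$. The cycle uses the record only during its two resonant stages.

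The contribution of $u$ to $m$ is a known linear functional of $u$, and $u$ is a known causal function of $y$. Subtracting that contribution recovers the record with $u=0$. Conversely, the record with feedback can be rebuilt causally from the one without it. The two records therefore carry the same information [14]. For constant $\xi$ and $u=0$, Fourier transformation gives

$$
(\Gamma+\xi+i\omega)\,y=K(b+n_b)+(\Gamma+i\omega)n_a+(\Gamma+\xi+i\omega)n_p,
$$

which yields Eq. (3). In particular $S\ge D(1+\eta_*^2\omega^2/K^2)$, and hence $B_{\rm eq}\le K/(2\eta_*)$.

### II. Gain–bandwidth law

Put $\kappa=-\Gamma-\xi$, a measurable function with values in $[-G_-,G_+]$. Without noise or electronic feedback, $\dot m-\kappa m=Kb$.

The one-interval estimate below is a Riccati comparison of the type introduced by de la Vallée Poussin [15]. For $G_+=G_-$ it corresponds to the one-dimensional case of the eigenvalue inequality for bounded drift in Ref. [16]. We prove the form needed here.

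**One interval.** Define

$$
c(w)=w^2+\nu^2+2G_+\max(w,0)+2G_-\max(-w,0).
$$

A solution of $\dot w=-c(w)$ falls from $+\infty$ to $-\infty$ in the time $\int dw/c(w)=T_\eta$. On any closed interval shorter than $T_\eta$, there is therefore a finite solution. Expanding the squares gives the identity

$$
|\dot m-\kappa m|^2-\nu^2|m|^2-\frac{d}{dt}\big(w|m|^2\big)
=|\dot m-\kappa m-wm|^2-(\dot w+w^2+2\kappa w+\nu^2)|m|^2. \tag{S1}
$$

Since $w^2+2\kappa w+\nu^2\le c(w)$, the right side is nonnegative. If $m$ vanishes at both ends of the interval, integration gives $K\|b\|\ge\nu\|m\|$, that is,

$$
\|m\|\le\eta\|b\|. \tag{S2}
$$

**Upper bound.** Divide $[0,t]$ into $n=\lfloor t/T_\eta\rfloor+1$ equal intervals. Then $t/n<T_\eta$, so by continuity $t/n<T_{\eta'}$ for some $\eta'<\eta$.

Requiring $m$ to vanish at the $n$ right endpoints imposes $n$ linear conditions on $b$. Every space of dimension greater than $n$ contains a nonzero $b$ that satisfies them. Applying Eq. (S2) with $\eta'$ on each interval and summing the squares gives $\|m\|\le\eta'\|b\|<\eta\|b\|$. Hence $N(\eta,t)\le n$.

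The argument extends to $\dot{\mathbf x}=A(t)\mathbf x+K\mathbf b$ in $\mathbb R^d$, provided that

$$
-G_-|\mathbf x|^2\le\mathbf x\cdot A\mathbf x\le G_+|\mathbf x|^2 .
$$

In Eq. (S1), replace $\kappa m$ by $A\mathbf x$ and $\kappa|m|^2$ by $\mathbf x\cdot A\mathbf x$. There are now $nd$ real conditions, so at most $nd$ real waveforms have gain at least $\eta$. For $d=2$ this is the same bound as before, and it covers phase-sensitive couplings.

**Attainment.** Let $k_\pm=(G_\pm^2-\nu^2)^{1/2}$. On one period, choose

$$
(\kappa,m)=
\begin{cases}
\left(G_+,\ \dfrac{\sinh k_+s}{\sinh k_+\tau_+}\right), & 0\le s\le\tau_+,\\[3mm]
\left(-G_-,\ \dfrac{\sinh k_-(T_\eta-s)}{\sinh k_-\tau_-}\right), & \tau_+<s\le T_\eta .
\end{cases}
$$

The functions are trigonometric if $\nu>G_\pm$ and linear if $\nu=G_\pm$. Equation (4) implies $k_\pm\coth(k_\pm\tau_\pm)=G_\pm$. Thus $w=\dot m/m-\kappa$ is positive in the first stage, zero at the junction, and negative in the second stage.

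In each stage $\ddot m=(\kappa^2-\nu^2)m$, which gives $\dot w=-(w^2+2\kappa w+\nu^2)$. Both terms on the right of Eq. (S1) therefore vanish. Also $w|m|^2\to0$ at both ends, so the bounded input $b=wm/K$ has gain exactly $\eta$.

Because $m$ returns to zero, translates of this input by multiples of $T_\eta$ have disjoint supports, as do their outputs. All their linear combinations have gain $\eta$. Hence $N(\eta,t)\ge\lfloor t/T_\eta\rfloor$, which completes the proof of Eq. (5). Equation (6) follows from $\operatorname{arcosh}r=\ln2r+O(r^{-2})$.

### III. Noise of the three-stage cycle

We use a modulating function [17]. Let $\phi$ be real, continuous and piecewise smooth on one cycle, and zero at both ends. With $u=0$, form

$$
z=-\frac1K\int_0^T(\dot\phi+\kappa\phi)\,y\,dt .
$$

Equation (2) gives $\dot m-\kappa m=K(b+n_b)-\xi n_a$. Integrating by parts and collecting the two terms in $n_a$,

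$$
z=\int\phi\,(b+n_b)\,dt-\frac1K\int(\dot\phi-\Gamma\phi)\,n_a\,dt-\frac1K\int(\dot\phi+\kappa\phi)\,n_p\,dt .
$$

The initial spin state has dropped out, and different cycles have independent errors. The exact variance is

$$
\operatorname{Var}z=D\|\phi\|^2+\frac{R_a}{K^2}\|\dot\phi-\Gamma\phi\|^2+\frac{R_p}{K^2}\|\dot\phi+\kappa\phi\|^2. \tag{S3}
$$

This includes the correlation between the alkali noise that drives the nuclei and the alkali noise seen by the probe.

Choose

$$
\phi(t)=
\begin{cases}
e^{-\Gamma\tau_s}\,\dfrac{\sinh G_-t}{\sinh G_-\tau_r}, & \text{reset},\\[3mm]
e^{-\Gamma(\tau_r+\tau_s-t)}, & \text{sense},\\[1mm]
\dfrac{\sinh G_+(T-t)}{\sinh G_+\tau_a}, & \text{amplify}.
\end{cases}
$$

In the sensing stage, $\dot\phi+\kappa\phi=\dot\phi-\Gamma\phi=0$. In the reset and amplification stages, $\dot\phi+\kappa\phi$ equals, respectively,

$$
\frac{e^{-\Gamma\tau_s}G_-e^{-G_-t}}{\sinh G_-\tau_r}
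\qquad\text{and}\qquad
-\frac{G_+e^{-G_+(T-t)}}{\sinh G_+\tau_a}.
$$

Squaring and integrating gives $\|\dot\phi+\kappa\phi\|^2\le\rho$.

For $0\le s\le\tau$ we have $\sinh(gs)/\sinh(g\tau)\le e^{-g(\tau-s)}$. The two outer stages together therefore contribute at most $h$ to $\int\phi^2$ and at most $2h$ to $\int\phi$. In these stages $\dot\phi-\Gamma\phi=(\dot\phi+\kappa\phi)+\xi\phi$, so

$$
\|\dot\phi-\Gamma\phi\|^2\le2\rho+2G^2h .
$$

Writing $I=\|\phi\|^2$, Eq. (S3) becomes

$$
\operatorname{Var}z\le D(I+\theta),\qquad \bar\tau\le I\le\tau_s+h. \tag{S4}
$$

For a tone of amplitude $b_0$, the sample from cycle $j$ has mean $c_j(\omega)b_0$, where $c_j=\int\phi_j\,e^{i\psi+i\omega t}dt$ and $\phi_j$ is the translated window. The phase $\psi$ is constant during sensing, so that stage contributes a term of modulus $W(\omega)$. The other stages contribute at most $2h$, whatever their phases. Hence $|c_j|\ge W-2h$.

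The unbiased estimator $\sum_jc_j^*z_j/\sum_j|c_j|^2$ has variance $\operatorname{Var}z/\sum_j|c_j|^2$. With $t/T$ cycles, Eq. (S4) gives Eq. (8).

Parseval's theorem gives $\int|c_j|^2d\omega/2\pi=I$ for any $\psi$. Therefore

$$
B_{\rm eq}\ge\frac{DI}{T\operatorname{Var}z}\ge\frac1T\,\frac{I}{I+\theta},
$$

and $I\ge\bar\tau$ proves Eq. (10).

### IV. Optimal noise-equivalent bandwidth

For a record of duration $t$, let $F_t(\omega)$ be the weak-signal Fisher information on the complex tone amplitude. We normalize it so that $1/F_t$ is the Cramér–Rao variance. For a general protocol, $B_{\rm eq}$ means $\limsup_{t\to\infty}(D/t)\int F_t\,d\omega/2\pi$.

First fix $\xi(t)$. Revealing $m(0)$ and $n_a$ to the observer can only increase the information. After their effects and that of $u$ are subtracted, the record is $V(b+n_b)+n_p$, where $V$ is the compact map $b\mapsto m$ of Section II. Its information operator is

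$$
Q=V^\dagger(DVV^\dagger+R_p)^{-1}V .
$$

By Parseval's theorem, $\int F_t\,d\omega/2\pi\le\operatorname{Tr}Q$. The phase $\psi$ acts unitarily and does not change this trace.

Let $\eta_j$ be the singular values of $V$. By the min–max principle, $N(\eta,t)$ counts those that are at least $\eta$. Using Eq. (5),

$$
D\operatorname{Tr}Q=\sum_j\frac{\eta_j^2}{\eta_j^2+\eta_*^2}
=\int_0^\infty\frac{2x\,N(x\eta_*,t)}{(1+x^2)^2}\,dx
\le1+t\int_0^\infty\frac{2x\,dx}{(1+x^2)^2\,T_{x\eta_*}}. \tag{S5}
$$

Now let $\xi$ depend on the past record. The likelihood factorizes into conditional densities given the past, and the control rule does not depend on $b$. The likelihood of any given record is therefore the same as if its realized controls had been fixed in advance. Its negative logarithmic Hessian in $b$ is the operator $Q$ of that schedule, and the Fisher information is the average of these operators. Equation (S5) holds for each schedule and hence for the average. Dividing by $t$ proves the first inequality in Eq. (9).

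For $x\ge1$, Eq. (4) gives $T_{x\eta_*}\ge T_{\eta_*}$. For $x<1$, put $\nu_*=K/\eta_*$ and substitute $w=v/x$:

$$
\int_0^\infty\frac{dw}{w^2+2G_\pm w+\nu_*^2/x^2}
=\int_0^\infty\frac{x\,dv}{v^2+2G_\pm xv+\nu_*^2}
\ge x\int_0^\infty\frac{dv}{v^2+2G_\pm v+\nu_*^2}.
$$

Thus $T_{\eta_*}/T_{x\eta_*}\le\max(1,1/x)$. The second inequality in Eq. (9) follows from

$$
\int_0^\infty\frac{2x\max(1,1/x)}{(1+x^2)^2}\,dx=1+\frac\pi4 .
$$

For each fixed $x$, Eq. (4) gives $T_{x\eta_*}=(2h+o(1))\ln\eta_*$ as $\eta_*\to\infty$. Dominated convergence then proves the upper bound in Eq. (11).

For the lower bound, keep $\tau_s>0$ fixed and choose

$$
e^{2G_+\tau_a}-1=e^{2G_-\tau_r}-1=\eta_*^2\ln\eta_* .
$$

The free multiplier per cycle is then $e^{-\Gamma\tau_s}<1$, so the cycle is stable. Moreover $\rho=4G/(\eta_*^2\ln\eta_*)$, so $\theta/\bar\tau\to\alpha$. Finally, $T=(2h+o(1))\ln\eta_*$, so $T/T_{\eta_*}\to1$. Substitution into Eq. (10) completes the proof of Eq. (11).
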